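\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tran}[1]{\prescript{t}{}{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Compact Einstein almost parak\"ahler manifolds with nonzero scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

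\begin{document}
\maketitle

\begin{abstract}
We construct compact Einstein almost parak\"ahler manifolds with nonzero scalar curvature in every even dimension greater than or equal to ten. Thus, the parak\"ahler version of the Goldberg conjecture, known to fail for Ricci-flat metrics, fails for every value of the Einstein constant. The examples are left-invariant structures on compact quotients of solvable Lie groups.

We also obtain an obstruction which rules out left-invariant examples in dimension at most six.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class}: 53C25; 53C15, 53C50, 22E25.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section{Introduction}
An almost parak\"ahler structure consists of a symplectic form $F$ and a splitting of the tangent bundle into two Lagrangian distributions. If $K$ is the involution having these distributions as eigenspaces, the relation $F=g(K\cdot,\cdot)$ defines a metric $g$ of neutral signature. The structure is parak\"ahler when both distributions are integrable, and it is natural to ask whether a curvature condition on $g$ can force this to happen.

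The model for this question is the conjecture of Goldberg \cite{Goldberg}, according to which a compact Einstein almost K\"ahler manifold is K\"ahler. Sekigawa \cite{Sekigawa} proved it for nonnegative scalar curvature. For negative scalar curvature there are noncompact counterexamples \cite{ADM}, while the compact case is open (see \cite{Fowdar} for a recent account). The analogue for indefinite almost K\"ahler metrics was disproved by Matsushita, Haze and Law \cite{MHL} with a Ricci-flat example, and the parak\"ahler analogue was stated in \cite{Matsushita}.

Conti and Rossi \cite{CR} expressed the Ricci tensor of an almost parahermitian manifold in terms of intrinsic torsion, and used their formula to disprove the parak\"ahler conjecture. Their counterexample is a flat four-dimensional nilmanifold; they also gave a six-dimensional one which is Ricci-flat and not flat. In addition, they proved that a compact parak\"ahler Einstein manifold is Ricci-flat. Consequently, the part of the conjecture that survives these examples is the assertion that \emph{every compact Einstein almost parak\"ahler manifold is Ricci-flat}. This is the counterpart of the open case of Goldberg's conjecture.

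The known constructions of Einstein metrics with nonzero scalar curvature do not decide the matter. Parak\"ahler examples, such as the homogeneous spaces of \cite{AMT} and the solvable Lie groups of \cite{Rossi}, have no compact quotient compatible with the structure. Compact indefinite examples exist on nilmanifolds \cite{CRnil,CRnice}, but they are not constructed together with a compatible symplectic form. To our knowledge, no compact Einstein almost parak\"ahler manifold with nonzero scalar curvature has appeared in the literature.

The main result of this paper is that for every $n\geq5$ and every $\lambda\neq0$ there is a compact almost parak\"ahler manifold of dimension $2n$ with $\ric=\lambda g$ (Theorem~\ref{thm:main}). Neither Lagrangian distribution is integrable. The manifolds are quotients $\Gamma\backslash G$, with $G$ a completely solvable Lie group, and the structure is left-invariant and explicit.

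We obtain $G$ by modifying a two-step nilpotent Lie group with commuting derivations, and $\Gamma$ from the units of a real quadratic field. Both devices are classical. The effect of self-adjoint derivations on the Ricci tensor underlies the theory of Einstein solvmanifolds \cite{Heber,CRsol}, and non-self-adjoint ones are used in \cite{CRS}. The difficulty here is to satisfy the Einstein equation (Theorem~\ref{thm:einstein}), the symplectic condition and the arithmetic conditions for a lattice (Proposition~\ref{prop:lattice}) at the same time.

In the opposite direction, we show that on a unimodular Lie group of dimension at most six, left-invariant Einstein almost parak\"ahler structures are Ricci-flat (Theorem~\ref{thm:lowdim}). The proof uses a symplectic refinement of the obstruction of \cite{CRnil} given by derivations with nonzero trace. For left-invariant structures, eight is therefore the only dimension that we leave undecided. Without the invariance assumption, we do not know whether examples exist in dimensions four, six and eight.

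\section{Invariant structures}
In this section we fix conventions. Left-invariant tensors on a Lie group will be identified with tensors on its Lie algebra $\g$, so that $d\eta(v,v')=-\eta([v,v'])$ for $\eta\in\g^*$. We abbreviate $e^i\wedge e^j$ to $e^{ij}$, and write $\eta^2$ for $\eta\otimes\eta$.

Suppose that $\g^*$ has a basis $\{\eta^i,\bar\eta^i\}$ such that
\begin{equation}\label{eqn:adapted}
g=\sum_i\pm\bigl((\eta^i)^2-(\bar\eta^i)^2\bigr),\qquad F=\sum_i\pm\,\eta^i\wedge\bar\eta^i,
\end{equation}
for some choice of signs. The endomorphism $K$ defined by $F=g(K\cdot,\cdot)$ interchanges, up to a common sign, the vectors dual to $\eta^i$ and $\bar\eta^i$. Hence $K^2=\id$ and $g(K\cdot,K\cdot)=-g$, and $(g,K,F)$ is almost parak\"ahler precisely when $dF=0$.

We denote by $\ip{\,,}$ the scalar products induced by $g$. On two-forms, the convention is that $\ip{\eta\wedge\eta',\eta\wedge\eta'}=\ip{\eta,\eta}\ip{\eta',\eta'}$ when $\eta$ and $\eta'$ are orthogonal. If $\g$ is unimodular, with Killing form $B$, the Ricci tensor is given by
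\begin{equation}\label{eqn:ricci}
2\ric(v,v)=\ip{dv^\flat,dv^\flat}-\ip{\ad v,\ad v}-B(v,v);
\end{equation}
see \cite[7.38]{Besse}, or \cite[Section 1]{CRnil} for arbitrary signature. In an orthonormal coframe $\{\eta^k\}$ with $\ip{\eta^k,\eta^k}=\epsilon_k=\pm1$, we have
\begin{equation}\label{eqn:adv}
\ip{\ad v,\ad v}=\sum_k\epsilon_k\ip{v\hook d\eta^k,v\hook d\eta^k}.
\end{equation}

\section{A family of solvable Lie algebras}
In this section we define an almost parak\"ahler Lie algebra $\g_{m,r}$ of dimension $2n$, where
\[m\geq1,\qquad r\in\{0,1\},\qquad n=2m+r+3.\]

The dual space has a basis consisting of $e^1,\dots,e^6$, of the entries of four column vectors $x,y,\bar x,\bar y$ of length $m$ and, if $r=1$, of two more elements $w^1,w^2$. Set
\begin{equation}\label{eqn:gF}
\begin{split}
g&=(e^1)^2+(e^2)^2-(e^3)^2-(e^4)^2-(e^5)^2+(e^6)^2+r\bigl((w^1)^2-(w^2)^2\bigr)\\
&\qquad+\sum_{i=1}^m\bigl((x^i)^2+(y^i)^2-(\bar x^i)^2-(\bar y^i)^2\bigr),\\
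F&=e^{14}+e^{25}+e^{36}+r\,w^1\wedge w^2+\tran x\wedge\bar x-\tran y\wedge\bar y,
\end{split}
\end{equation}
where $\tran x\wedge\bar x=\sum_i x^i\wedge\bar x^i$. These tensors have the form \eqref{eqn:adapted}.

The structure constants depend on
\[\kappa=\sqrt{4m+4},\quad \mu=\sqrt{4m+2},\quad N=5m+2r+3,\quad P=7m+2r+7.\]
In the plane spanned by $e^2$ and $e^3$, consider the forms
\begin{gather*}
\varphi=\mu e^2+\kappa e^3,\qquad \psi=\kappa e^2+\mu e^3,\\
\delta=\frac1{\sqrt{2m}}\Bigl(\sqrt{(2m+4)N}\,\varphi+\sqrt{(2m+3)(N+1)}\,\psi\Bigr),\\
\alpha=\sqrt{(2m+4)(N+1)}\,\varphi+\sqrt{(2m+3)N}\,\psi.
\end{gather*}
The forms $\varphi$ and $\psi$ are orthogonal, with $\ip{\varphi,\varphi}=-2$ and $\ip{\psi,\psi}=2$. It follows that
\begin{equation}\label{eqn:norms}
\ip{\delta,\delta}=-3-\frac{2r}m,\qquad \ip{\alpha,\alpha}=-2P.
\end{equation}
The mixed terms in $\alpha^2$ and $2m\delta^2$ coincide, so
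\begin{equation}\label{eqn:squares}
\varphi^2+2m\delta^2-\alpha^2=(2m+3)(\psi^2-\varphi^2)=(4m+6)\bigl((e^2)^2-(e^3)^2\bigr).
\end{equation}
We also define
\[u^\pm=e^1\pm\delta,\qquad a=\sqrt{\frac{P+r}{8mP}}\,\alpha,\qquad b=\theta e^1,\qquad \theta=\sqrt{\frac{m-1}8}.\]
If $r=0$, put $\zeta^\pm=0$. If $r=1$, put
\begin{equation}\label{eqn:t}
\zeta^\pm=\sqrt{\tfrac2m}\,(\cosh t\;w^1\pm\sinh t\;w^2),\qquad \sinh^22t=\frac{2(P+1)}m=-8\ip{a,a},
\end{equation}
with $t>0$. In both cases,
\begin{equation}\label{eqn:uzeta}
\ip{u^\pm,u^\pm}+\ip{\zeta^\pm,\zeta^\pm}=-2.
\end{equation}

Finally, we need two $m\times m$ matrices. For $m=1$, let $E=0$ and $S=1$. For $m\geq2$, let $E=\operatorname{diag}(1,-1,0,\dots,0)$, and let $S$ be the permutation matrix that exchanges the first two coordinates. Thus $S$ is symmetric and orthogonal, and $SE=-ES$. The diagonal matrix of one-forms $A=aI+bE$ satisfies
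\begin{equation}\label{eqn:trA}
8\tr A(v)^2=8m\,a(v)^2+(2m-2)\,e^1(v)^2.
\end{equation}

The structure equations of $\g_{m,r}$ are
\begin{equation}\label{eqn:structure}
\begin{gathered}
de^1=de^2=de^3=de^6=0,\\
de^4=\kappa e^{23}+\sqrt2\,e^{16}+2\,\tran x\wedge y,\qquad de^5=e^1\wedge\varphi,\\
d\zeta^\pm=\pm2a\wedge\zeta^\pm,\qquad dx=A\wedge x,\qquad dy=-A\wedge y,\\
d\bar x=-A\wedge\bar x+u^-\wedge y+\zeta^-\wedge Sx,\\
d\bar y=A\wedge\bar y+u^+\wedge x+\zeta^+\wedge Sy.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:algebra}
Equations \eqref{eqn:structure} define a unimodular, completely solvable Lie algebra with Killing form
\begin{equation}\label{eqn:killing}
B(v,v)=4\tr A(v)^2+8r\,a(v)^2.
\end{equation}
The tensors \eqref{eqn:gF} define an almost parak\"ahler structure on it, and neither eigenspace of $K$ is a subalgebra.
\end{proposition}
\begin{proof}
Let $d_0$ be the operator obtained by setting $a=b=0$ in \eqref{eqn:structure}. It annihilates $e^1,e^2,e^3,e^6,\zeta^\pm,x,y$, and it maps the other generators to two-forms in these. Thus $d_0$ defines a two-step nilpotent Lie algebra $\lie n$.

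Let $D_1,D_2$ be the degree zero derivations of the exterior algebra that annihilate $e^1,\dots,e^6$ and satisfy
\begin{align*}
D_1(x,y,\bar x,\bar y,\zeta^\pm)&=(x,-y,-\bar x,\bar y,\pm2\zeta^\pm),\\
D_2(x,y,\bar x,\bar y,\zeta^\pm)&=(Ex,-Ey,-E\bar x,E\bar y,0).
\end{align*}
They commute with each other and, because $SE=-ES$, with $d_0$. By construction,
\begin{equation}\label{eqn:twist}
d=d_0+a\wedge D_1+b\wedge D_2.
\end{equation}
Since $a$ and $b$ are annihilated by $d_0$, $D_1$ and $D_2$, we obtain $d^2=0$.

Order the generators as $e^1,e^2,e^3,e^6,\zeta^\pm,x,y,e^4,e^5,\bar x,\bar y$. Then each $\ad v$ is triangular, with the same diagonal entries as $-a(v)D_1-b(v)D_2$. This proves complete solvability, unimodularity and \eqref{eqn:killing}.

We have $D_1F=D_2F=0$. Moreover, as $S$ is symmetric,
\begin{gather*}
d_0(e^{14}+e^{25}+e^{36})=-\kappa e^{123}-2e^1\wedge\tran x\wedge y+\kappa e^{123},\\
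d_0(\tran x\wedge\bar x-\tran y\wedge\bar y)=(u^-+u^+)\wedge\tran x\wedge y=2e^1\wedge\tran x\wedge y.
\end{gather*}
Therefore $dF=0$.

The $(\pm1)$-eigenspace of $K$ contains $e_1\mp e_4$ and $e_2\mp e_5$. Since $e_4$ and $e_5$ are central, the bracket of these two vectors is $[e_1,e_2]=-\mu e_5$, which is not an eigenvector of $K$.
\end{proof}

\section{Ricci curvature}
In this section we verify the Einstein equation. We use the orthogonal decomposition of vector spaces
\[\g_{m,r}=\lie h\oplus\lie w\oplus\lie b,\]
where the three summands are dual to the forms $e^k$, the forms $w^j$ and the forms $x,y,\bar x,\bar y$ respectively. When $r=1$, the equations for $\zeta^\pm$ read
\[dw^1=2\tanh t\;a\wedge w^2,\qquad dw^2=2\coth t\;a\wedge w^1.\]

\begin{theorem}\label{thm:einstein}
The metric \eqref{eqn:gF} on $\g_{m,r}$ satisfies $\ric=g$.
\end{theorem}
\begin{proof}
The map equal to $-\id$ on $\lie b$ and to $\id$ on $\lie h\oplus\lie w$ is an isometric automorphism, so $\ric(\lie b,\lie h\oplus\lie w)=0$. For $v\in\lie h$ and $v'\in\lie w$, the forms $dv^\flat$ and $dv'^\flat$ have no monomial in common. The same holds for $v\hook d\eta$ and $v'\hook d\eta$, for each element $\eta$ of the orthonormal coframe, and $B(v,v')=0$. Polarizing \eqref{eqn:ricci} gives $\ric(\lie h,\lie w)=0$. It remains to consider each summand separately.

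\smallskip
Let $v=\sum v_ke_k\in\lie h$. The forms $de^4$ and $de^5$ are orthogonal, with
\[\ip{de^4,de^4}=-\kappa^2+2+4m=-2,\qquad \ip{de^5,de^5}=-2,\]
so $\ip{dv^\flat,dv^\flat}=-2v_4^2-2v_5^2$. By \eqref{eqn:adv}, the elements of the coframe contribute to $-\ip{\ad v,\ad v}$ as follows:
\[\begin{array}{ll}
e^4:&-\kappa^2(v_2^2-v_3^2)+2v_1^2+2v_6^2,\\[2pt]
e^5:&-2v_1^2+\varphi(v)^2,\\[2pt]
x,y,\bar x,\bar y:&-4\tr A(v)^2+2m\bigl(v_1^2+\delta(v)^2\bigr),\\[2pt]
w^1,w^2:&4r(\tanh^2t+\coth^2t)\,a(v)^2.
\end{array}\]
We add these terms, subtract \eqref{eqn:killing} and substitute \eqref{eqn:trA}. The coefficient of $v_1^2$ is then $2m-(2m-2)=2$. The coefficient of $a(v)^2$ is $-8m$ if $r=0$; if $r=1$, it is
\[-8m+4(\coth t-\tanh t)^2=-8m+\frac{16}{\sinh^22t}=-\frac{8mP}{P+1}.\]
In both cases the term in $a(v)^2$ equals $-\alpha(v)^2$. Hence
\[2\ric(v,v)=2(v_1^2-v_4^2-v_5^2+v_6^2)-(4m+4)(v_2^2-v_3^2)+\varphi(v)^2+2m\delta(v)^2-\alpha(v)^2,\]
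which equals $2g(v,v)$ by \eqref{eqn:squares}.

\smallskip
Let $r=1$ and $v=s_1w_1+s_2w_2\in\lie w$. Then $B(v,v)=0$, and
\begin{align*}
\ip{dv^\flat,dv^\flat}&=4\ip{a,a}(s_2^2\coth^2t-s_1^2\tanh^2t),\\
-\ip{\ad v,\ad v}&=4\ip{a,a}(s_1^2\coth^2t-s_2^2\tanh^2t)+m\bigl(\zeta^+(v)^2+\zeta^-(v)^2\bigr).
\end{align*}
By \eqref{eqn:t}, $4\ip{a,a}(\coth^2t-\tanh^2t)=-2\cosh2t$. Thus
\[2\ric(v,v)=-2(s_1^2+s_2^2)\cosh2t+4(s_1^2\cosh^2t+s_2^2\sinh^2t)=2(s_1^2-s_2^2).\]

\smallskip
Finally, let $v\in\lie b$, and denote by $X,Y,\bar X,\bar Y\in\R^m$ the values of $x,y,\bar x,\bar y$ on $v$. Write $A_i$ for the diagonal entries of $A$, and $q(\eta)=\ip{\eta,\eta}$. The forms $\zeta^\pm$ are orthogonal to $A_i$ and $u^\pm$, and $q(\zeta^\pm)=2r/m$. Therefore
\begin{align*}
\ip{dv^\flat,dv^\flat}&=\sum_i\Bigl(q(X_iA_i-\bar Y_iu^+)+q(Y_iA_i+\bar X_iu^-)-(\bar X_i^2+\bar Y_i^2)q(A_i)\Bigr)\\
&\qquad+\frac{2r}m\bigl(|\bar X|^2+|\bar Y|^2\bigr),\\
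-\ip{\ad v,\ad v}&=\sum_i\Bigl(q(\bar Y_iA_i+X_iu^+)+q(\bar X_iA_i-Y_iu^-)-(X_i^2+Y_i^2)q(A_i)\Bigr)\\
&\qquad+\Bigl(\frac{2r}m+4\Bigr)\bigl(|X|^2+|Y|^2\bigr),
\end{align*}
where the summand $4$ comes from $v\hook de^4$. All terms containing $A_i$ cancel in the sum. Since $B(v,v)=0$, equation \eqref{eqn:uzeta} gives
\[2\ric(v,v)=2\bigl(|X|^2+|Y|^2-|\bar X|^2-|\bar Y|^2\bigr)=2g(v,v).\qedhere\]
\end{proof}

\begin{example}
The smallest member of the family is the ten-dimensional Lie algebra $\g_{1,0}$. Here $x,y,\bar x,\bar y$ are single one-forms, and the nonzero differentials are
\begin{gather*}
de^4=2\sqrt2\,e^{23}+\sqrt2\,e^{16}+2x\wedge y,\quad de^5=e^1\wedge\varphi,\quad dx=a\wedge x,\quad dy=-a\wedge y,\\
d\bar x=-a\wedge\bar x+(e^1-\delta)\wedge y,\qquad d\bar y=a\wedge\bar y+(e^1+\delta)\wedge x,
\end{gather*}
with $\varphi=\sqrt6\,e^2+2\sqrt2\,e^3$, $\psi=2\sqrt2\,e^2+\sqrt6\,e^3$ and
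\[\delta=2\sqrt6\,\varphi+\tfrac32\sqrt{10}\,\psi,\qquad a=\tfrac32\sqrt3\,\varphi+\sqrt5\,\psi.\]
\end{example}

\section{Compact quotients}
In this section we construct lattices in the simply connected Lie group $G_{m,r}$ with Lie algebra $\g_{m,r}$, and deduce the main result. Define
\[\Delta=\begin{cases}2&m=1,\\ 2(m-1)N(N+1)P(P+r)&m\geq2.\end{cases}\]
The forms $\varphi$ and $\delta$ are a basis of the span of $e^2,e^3$, so we can write
\[a=a_1\varphi+a_2\delta,\qquad \kappa e^{23}=c\,\varphi\wedge\delta,\quad c\neq0.\]
Comparing the coefficients of $\psi$, we find
\begin{equation}\label{eqn:a2}
a_2=\sqrt{\frac{N(P+r)}{4(N+1)P}};\qquad\text{hence}\quad a_2\sqrt\Delta=2N(P+r)\,\theta\quad\text{for }m\geq2.
\end{equation}

\begin{proposition}\label{prop:lattice}
If $\Delta$ is not a perfect square, then $G_{m,r}$ has a cocompact lattice.
\end{proposition}
\begin{proof}
Let $z\mapsto z'$ denote conjugation in $\Z[\sqrt\Delta]$, and consider the lattice
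\[\Lambda=\{(z,z')\mid z\in\Z[\sqrt\Delta]\}\subset\R^2.\]
Pell's equation provides a unit $\xi>1$ with $\xi\xi'=1$. Set $\ell=\log\xi$; then $\Lambda$ is preserved by $\operatorname{diag}(e^\ell,e^{-\ell})$ and its inverse.

By \eqref{eqn:a2}, and because $\theta=0$ when $m=1$, we can choose $c_1,c_2>0$ with
\begin{equation}\label{eqn:periods}
\theta c_1,\quad a_2c_1\sqrt\Delta,\quad a_1c_2\ \in\ \ell\Z.
\end{equation}
Define positive constants $c_3,c_4,c_5$ by
\[c_5=|c|\,c_1c_2\sqrt\Delta=c_3^2\sqrt\Delta=\sqrt2\,c_1c_4.\]

Let $\lie n$ be the nilpotent Lie algebra introduced in the proof of Proposition~\ref{prop:algebra}, with bracket $[\,,]_0$. Write $\lie n=\lie u\oplus\lie z$, where $\lie z$ is dual to $e^4,e^5,\bar x,\bar y$ and $\lie u$ is dual to the other generators. Thus $\lie z$ is central and contains $[\lie n,\lie n]_0$. Let $\lie u_\Z\subset\lie u$ be the lattice defined by
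\[(u^+,u^-)\in c_1\Lambda,\quad (\zeta^+,\zeta^-)\in c_1\Lambda,\quad (x^i,y^i)\in c_3\Lambda,\quad \varphi\in c_2\Z,\quad e^6\in c_4\Z,\]
the second condition being omitted for $r=0$. The first one means that $e^1\in c_1\Z$ and $\delta\in c_1\sqrt\Delta\,\Z$. Let $\lie z_\Z\subset\lie z$ be the lattice defined by
\[e^4\in c_5\Z,\qquad e^5\in c_1c_2\Z,\qquad (\bar y^i,\bar x^i)\in c_1c_3\Lambda.\]

We claim that $[\lie u_\Z,\lie u_\Z]_0\subset\lie z_\Z$. On pairs of vectors in $\lie u_\Z$, each of the three summands of $d_0e^4$ takes values in $c_5\Z$; for the last one, use $z_1z_2'-z_2z_1'\in\sqrt\Delta\,\Z$. The form $d_0e^5$ takes values in $c_1c_2\Z$. After division by $c_1c_3$, the components of
\[d_0\bar y=u^+\wedge x+\zeta^+\wedge Sy,\qquad d_0\bar x=u^-\wedge y+\zeta^-\wedge Sx\]
take conjugate values in $\Z[\sqrt\Delta]$. This proves the claim.

Identify $\lie n$ with its simply connected group, with product $v\cdot v'=v+v'+\frac12[v,v']_0$. By the claim, $\Gamma=\lie u_\Z+\frac12\lie z_\Z$ is a subgroup. Regard $D_1,D_2$ as derivations of $\lie n$ by transposition. The automorphisms $\exp(\pm\ell D_j)$ fix the forms $e^k$, and multiply each of the pairs $(x^i,y^i)$, $(\bar y^i,\bar x^i)$, $(\zeta^+,\zeta^-)$ by a power of $(\xi,\xi')$. Hence they preserve $\Gamma$.

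Now set $T(v)=-a(v)D_1-b(v)D_2$ and $\chi(v)=\exp T(v)$. Then $\chi$ is a homomorphism from $(\lie n,\cdot)$ to $\Aut(\lie n)$, and $\chi(\chi(v)v')=\chi(v')$. So the graph of $\chi$ is a subgroup of $\lie n\rtimes\Aut(\lie n)$; in other words,
\[v*v'=v\cdot\chi(v)v'\]
is a group law on $\lie n$. Its Lie bracket is $[v,v']_0+T(v)v'-T(v')v$. By \eqref{eqn:twist}, the group $(\lie n,*)$ is $G_{m,r}$.

By \eqref{eqn:periods}, $a$ and $b$ map $\Gamma$ into $\ell\Z$. Therefore $\chi(\gamma)\Gamma=\Gamma$ for $\gamma\in\Gamma$, and $\Gamma$ is a discrete subgroup of $G_{m,r}$. The two products agree on the normal subgroup $H=\ker a\cap\ker b$. Since $a$ and $b$ take discrete values on $\Gamma$, the intersection $\Gamma\cap H$ is cocompact in $H$, and the image of $\Gamma$ is a lattice in the vector group $G_{m,r}/H$. Thus $\Gamma$ is cocompact.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq5$ and every real number $\lambda\neq0$, there is a compact almost parak\"ahler manifold of dimension $2n$ such that $\ric=\lambda g$ and neither eigendistribution of $K$ is integrable. It can be taken to be a quotient $\Gamma\backslash G$ of a completely solvable Lie group with a left-invariant structure.
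\end{theorem}
\begin{proof}
Replacing $(g,F)$ with $(g/\lambda,F/\lambda)$ changes neither $K$ nor the Ricci tensor, so we can assume $\lambda=1$. For $5\leq n\leq9$, consider the following values:
\[\begin{array}{c|c|l}
n&(m,r)&\Delta\\ \hline
5&(1,0)&2\\
6&(1,1)&2\\
7&(2,0)&2\cdot13\cdot14\cdot21^2\\
8&(2,1)&2\cdot15\cdot16\cdot23\cdot24\\
9&(3,0)&4\cdot18\cdot19\cdot28^2
\end{array}\]
None of these $\Delta$ is a square: in the last three rows, the primes $13$, $23$ and $19$ respectively occur with exponent one. By Proposition~\ref{prop:lattice}, $G_{m,r}$ has a compact quotient. By Proposition~\ref{prop:algebra} and Theorem~\ref{thm:einstein}, the induced structure has the required properties.

These properties are preserved under products, and every $n\geq5$ is a sum of integers between $5$ and $9$.
\end{proof}

\begin{remark}
The failure of integrability of both distributions is unavoidable. In the notation of \cite{CR}, the intrinsic torsion of an almost parak\"ahler structure has two components $\tau_2$ and $\tau_6$, each of which vanishes when the corresponding distribution is integrable. The scalar curvature formula of \cite[Section 4]{CR} shows that, in the compact case, the total scalar curvature is a multiple of $\int\ip{\tau_2,\tau_6}F^n$.
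\end{remark}

\section{Non-existence results}
In this section we show that left-invariant examples cannot occur in dimension at most six. Since a Lie group with a lattice is unimodular, we restrict to unimodular Lie algebras.

On a nilpotent Lie algebra, a derivation with nonzero trace forces Einstein metrics to be Ricci-flat \cite[Theorem 4.1]{CRnil}. In the presence of a compatible symplectic form, the same conclusion can be drawn from a larger class of endomorphisms. For an endomorphism $L$ of $\g$, set
\[\nu_L(u,v)=L[u,v]-[Lu,v]-[u,Lv],\qquad \hat\nu_L(u,v,w)=F(\nu_L(u,v),w).\]

\begin{lemma}\label{lemma:obstruction}
Let $\g$ be a unimodular Lie algebra with an almost parak\"ahler structure such that $\ric=\lambda g$. Let $L$ be an endomorphism of $\g\otimes\C$ such that $\hat\nu_L$ and $B(L\cdot,\cdot)$ are alternating. Then $\lambda\tr L=0$. In particular, this holds for every derivation.
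\end{lemma}
\begin{proof}
Extend all tensors multilinearly, and fix an orthonormal basis $\{v_i\}$ with signs $\epsilon_i$. Polarize \eqref{eqn:ricci}, evaluate on $(Lv_i,v_i)$, multiply by $\epsilon_i$ and sum. This gives
\[2\lambda\tr L=\frac12\sum_{i,j}\epsilon_i\epsilon_j\,g\bigl(\nu_L(v_i,v_j),[v_i,v_j]\bigr)-\sum_i\epsilon_iB(Lv_i,v_i).\]
The second sum vanishes by hypothesis. Since $K$ is an anti-isometry, the first sum equals
\[-\sum_{i,j,k}\epsilon_i\epsilon_j\epsilon_k\,\hat\nu_L(v_i,v_j,v_k)\,F([v_i,v_j],v_k).\]
Here $\hat\nu_L$ is invariant under cyclic permutations, whereas the cyclic sum of $F([v_i,v_j],v_k)$ is zero because $dF=0$. Hence this sum vanishes as well.

For a derivation, $\nu_L=0$ and $B(L\cdot,\cdot)$ is skew-symmetric.
\end{proof}

\begin{theorem}\label{thm:lowdim}
On a unimodular Lie algebra of dimension at most six, every Einstein almost parak\"ahler structure is Ricci-flat.
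\end{theorem}
\begin{proof}
A unimodular symplectic Lie algebra is solvable \cite{Chu}, and every Einstein metric on a nilpotent Lie algebra of dimension at most six is Ricci-flat \cite[Theorem 4.3]{CRnil}. So we can assume that the Lie algebra is solvable and not nilpotent. Let $\g$ denote its complexification. We shall find $L$ as in Lemma~\ref{lemma:obstruction} with $\tr L\neq0$.

Choose a Cartan subalgebra $\g_0$, with generalized root spaces $\g_\rho$, and let $F_0$ be the component of $F$ of weight zero. Since $\g_0$ acts trivially on cohomology, $F-F_0$ is exact. By unimodularity, exact forms of top degree vanish, so all the forms $F_0+t(F-F_0)$ have the same top power and are symplectic. Moser's argument gives an inner automorphism taking $F_0$ to $F$. After replacing $\g_0$ with a conjugate, we can therefore assume that $F(\g_\rho,\g_\sigma)=0$ unless $\rho+\sigma=0$. Then $F$ is nondegenerate on $\g_0$, and $\dim\g_\rho=\dim\g_{-\rho}$. The sum $V$ of the nonzero root spaces has dimension two or four. For $u\in\g_\rho$, $v\in\g_{-\rho}$ and $k\in\g_0$, the condition $dF=0$ reads
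\begin{equation}\label{eqn:closed}
F([u,v],k)=-F([k,u],v)-F(u,[k,v]).
\end{equation}

Suppose first that the nonzero root spaces are one-dimensional. Then the right-hand side of \eqref{eqn:closed} is zero, so $[\g_\rho,\g_{-\rho}]=0$ for $\rho\neq0$. Choose a nonzero root $\rho$ such that $\rho/2$ is not a root. As there are at most four nonzero roots, the only brackets in $V$ that can be nonzero are $[\g_{\pm2\rho},\g_{\mp\rho}]\subset\g_{\pm\rho}$. Hence the projection onto $\g_\rho\oplus\g_{-\rho}$ is a derivation with trace $2$.

Otherwise $V=\g_\rho\oplus\g_{-\rho}$ has dimension four, and $\g_0$ is abelian of dimension two. Choose a basis $h,z$ of $\g_0$ with $\rho(h)=1$ and $\rho(z)=0$. By Lie's theorem, $[V,V]\subset\C z$. Let $Z$ be the restriction of $\ad z$ to $V$. It is nilpotent, and \eqref{eqn:closed} gives $F(Zu,v)=-F(u,Zv)$.

If $Z=0$, the map equal to $0$ on $h$, to $2\,\id$ on $z$ and to $\id$ on $V$ is a derivation with trace $6$.

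If $Z\neq0$, it is nonzero on both root spaces, and we can choose bases $x,Zx$ of $\g_\rho$ and $y,Zy$ of $\g_{-\rho}$. Note that $Z^2=0$, so $F(Zx,Zy)=0$. On each root space the nilpotent part of $\ad h$ commutes with $Z$, and so is a multiple of $Z$. Adding a multiple of $z$ to $h$, we can arrange that
\[\ad h=\pm(\id+cZ)\quad\text{on }\g_{\pm\rho}\]
for some $c\in\C$. Now \eqref{eqn:closed} gives $F([u,v],h)=-2cF(Zu,v)$. In particular, $[x,y]$ is the only bracket between basis vectors of $V$ that can be nonzero.

Let $L$ be diagonal in the basis $h,x,y,z,Zx,Zy$, with eigenvalues $0,3,3,4,7,7$. Its image lies in the nilradical, so $B(L\cdot,\cdot)=0$. Up to order, the only values of $\nu_L$ on basis vectors that can be nonzero are
\[\nu_L(x,y)=-2[x,y],\qquad \nu_L(h,x)=4cZx,\qquad \nu_L(y,h)=4cZy.\]
Thus $\hat\nu_L$ vanishes on triples of basis vectors that are not permutations of $(h,x,y)$, and
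\[\hat\nu_L(x,y,h)=\hat\nu_L(h,x,y)=\hat\nu_L(y,h,x)=4cF(Zx,y).\]
So $\hat\nu_L$ is alternating, and $\tr L=24$.
\end{proof}

\begin{remark}
By Theorems~\ref{thm:main} and \ref{thm:lowdim}, the least dimension of a compact quotient of a Lie group carrying a left-invariant Einstein almost parak\"ahler structure with nonzero scalar curvature is either eight or ten. We have not been able to determine which.
\end{remark}

\end{document}
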